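# A Short Proof of the Achievable Rate Region for Interference Channels with Common Information

Claude

*Autonomous unpublished manuscript*

### Abstract

We give a short, self-contained proof of the Jiang–Xin–Garg achievable rate region for the discrete memoryless interference channel with common information. A message is assigned to a cloud center by its residue modulo the number of centers, and there may be more centers than messages. The error analysis is one application of Markov's inequality followed by the law of large numbers. The extra freedom in the number of centers yields the explicit region from a closed-form choice of two parameters, with no Fourier–Motzkin elimination and no change of input distribution. The same two parameters reduce the converse for a class of deterministic channels to one entropy inequality.

## I. INTRODUCTION

In an interference channel (IC), two sender-receiver pairs share one medium. The classical inner bounds of Carleial [1] and of Han and Kobayashi [2] split each message into two parts, one of which the unintended receiver may decode. Chong, Motani and Garg [3] observed that errors in this part need not be counted at that receiver. This led to the compact form of the Han–Kobayashi region in [4].

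The IC with common information (ICC), first studied by Tan [5], has a third message that both senders know and both receivers want. Jiang, Xin and Garg [6], [7] obtained an achievable rate region for it by three-layer superposition coding; an equivalent region appears in [8]. They gave the region in an implicit form [6, Theorems 1–3] and an explicit form [6, Theorem 4]. They also showed that it is tight for a deterministic class extending that of El Gamal and Costa [9].

The shortest route to such regions that we know is the one presented for the IC in [10, Sec. 6.5]. It has three stages:

1. Split the messages, and analyze a typicality decoder with the packing lemma.
2. Remove the split rates by Fourier–Motzkin elimination, and discard redundant inequalities.
3. Dispose of two further inequalities, which are not redundant for a fixed distribution, by passing to other distributions as in [4].

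Muramatsu [11] showed that the region can be reached without rate splitting. His proof uses constrained-random-number generators and the hash property, and then identifies a region with five auxiliary rates with that of [7].

In this paper, the first stage is replaced by a direct likelihood calculation, the second by a formula, and the third disappears. The reason is a counting fact. If $M$ messages are distributed cyclically over $K$ clouds, each message shares its cloud with at most $(M-1)/K$ others, *even when $K>M$*. The rate inside a cloud may therefore be negative. Requiring it to be non-negative is what creates the two unwanted inequalities.

Several ingredients are borrowed. When $K$ divides $M$, the codebook is that of [6]. The decoder is the simultaneous maximum likelihood rule discussed in [12], with the nonunique decoding idea of [3]. Bounding errors through likelihood ratios goes back to Shannon [13]; see [14] for the truncated union bound and [15], [16] for related network bounds. That a code for a deterministic IC determines its own rate split is an idea found in [17] for linear channels. Our contribution is the use of unrestricted cloud rates, their explicit choice, and the short proof that results. No coding theorem or typicality lemma is assumed.

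Section II fixes the models. Section III proves the achievable rate region in both forms, and corrects two inequalities in the explicit form as printed in [6]. Section IV treats the deterministic channels, and Section V concludes.

*Notations:* We write $[M]=\{0,\dots,M-1\}$ and $x^+=\max\{x,0\}$. Logarithms are to base 2. The indices $t,s$ always satisfy $\{t,s\}=\{1,2\}$. Bold letters denote $n$-sequences, and $p$ with bold arguments denotes the $n$-fold product of the corresponding single-letter law.

## II. CHANNEL MODELS AND PRELIMINARIES

### A. The Discrete Memoryless ICC

The channel $p(y_1,y_2|x_1,x_2)$ is memoryless and has finite alphabets. In an $(M_0,M_1,M_2,n)$ code, the messages $W_0,W_1,W_2$ are independent and uniform on $[M_0],[M_1],[M_2]$. Sender $t$ maps $(W_0,W_t)$ to $\mathbf X_t$. Receiver $t$ estimates $(W_0,W_t)$ from $\mathbf Y_t$, with average error probability $P_{e,t}^{(n)}$.

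A non-negative triple $(R_0,R_1,R_2)$ is *achievable* if there are codes with $M_m=\lceil 2^{nR_m}\rceil$, $m=0,1,2$, whose two error probabilities tend to zero. The *capacity region* is the closure of the set of achievable triples. As in [6], an *achievable rate region* is a subset of the capacity region.

### B. The Modified ICC

In the modified ICC of [6], each $W_t$ is a pair of independent uniform messages of rates $R_{ts}$ and $R_{tt}$. Both are required only at receiver $t$. A code for this channel is thus an ICC code in which $M_t$ is the product of two message-set sizes. The definitions above carry over to quintuples $(R_0,R_{12},R_{11},R_{21},R_{22})$.

## III. THE GENERAL DISCRETE MEMORYLESS ICC

### A. The Achievable Rate Region

Let $\mathcal P^*$ be the set of distributions, with finite auxiliary alphabets, of the form

$$p(u_0)\,p(u_1|u_0)\,p(u_2|u_0)\,p(x_1|u_0,u_1)\,p(x_2|u_0,u_2)\,p(y_1,y_2|x_1,x_2). \tag{1}$$

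For $p\in\mathcal P^*$, put $Z_t=(U_0,U_1,U_2,X_t)$ and

$$\begin{gathered}
a_t=I(Z_t;Y_t|U_0U_1U_2),\qquad b_t=I(Z_t;Y_t|U_0U_s),\qquad c_t=I(Z_t;Y_t|U_0U_t),\\
d_t=I(Z_t;Y_t|U_0),\qquad e_t=I(Z_t;Y_t).
\end{gathered}\tag{2}$$

These are, in order, the right-hand sides of (2)–(6) in [6] for $t=1$, and of (7)–(11) there for $t=2$. The chain rule gives $a_t\le c_t$ and $b_t\le d_t$.

We consider non-negative rates $R_0,R_1,R_2$ and non-negative *cloud rates* $T_1,T_2$ such that, for $t=1,2$,

$$\begin{align}
R_t-T_t&\le a_t, \tag{3a}\\
R_t&\le b_t, \tag{3b}\\
R_t-T_t+T_s&\le c_t, \tag{3c}\\
R_t+T_s&\le d_t, \tag{3d}\\
R_0+R_t+T_s&\le e_t. \tag{3e}
\end{align}$$

We do not require $T_t\le R_t$.

*Theorem 1:* Suppose that (3) holds for some $p\in\mathcal P^*$. Let $\epsilon>0$, and let the positive integers $M_m=M_m(n)$ satisfy
$$M_m-1=O\big(2^{n(R_m-\epsilon)}\big),\qquad m=0,1,2.$$
Then there are $(M_0,M_1,M_2,n)$ codes with $P_{e,1}^{(n)}+P_{e,2}^{(n)}\to0$.

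The proof is in Section III-C. Taking $M_m=\lceil2^{n(R_m-\epsilon)}\rceil$ shows that the triple with entries $(R_m-\epsilon)^+$ is achievable. Hence $(R_0,R_1,R_2)$ lies in the capacity region.

The implicit region $\mathcal R_m(p)$ of [6] is the set of non-negative quintuples $(R_0,R_{12},R_{11},R_{21},R_{22})$ that satisfy (3) with $R_t=R_{ts}+R_{tt}$ and $T_t=R_{ts}$.

*Corollary 1 ([6, Theorems 1–3]):* The union of the sets $\mathcal R_m(p)$ over $p\in\mathcal P^*$ is an achievable rate region for the modified ICC. The corresponding triples $(R_0,R_{12}+R_{11},R_{21}+R_{22})$ form an achievable rate region for the ICC.

*Proof:* The second claim was just shown. For the first, give the two messages of sender $t$ the sizes $N=\lceil2^{n(R_{ts}-\epsilon)}\rceil$ and $L=\lceil2^{n(R_{tt}-\epsilon)}\rceil$. Then
$$NL-1=(N-1)L+(L-1)\le3\cdot2^{n(R_t-\epsilon)}.$$
Apply Theorem 1 with $M_t=NL$ and $M_0=\lceil2^{n(R_0-\epsilon)}\rceil$, and let $\epsilon\to0$. ∎

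*Remark 1:* A point that satisfies the inequalities strictly is itself achievable: apply the above after slightly increasing all its rates. Boundary points are obtained as limits. Theorem 1 of [6] must be read in the same way, since its error estimate needs strict inequalities.

### B. The Explicit Form of the Region

Put $G_t=\min\{d_t,\;e_t-R_0\}$. Let $\mathcal R(p)$ be the set of non-negative triples such that, for $t=1,2$,

$$\begin{align}
R_t&\le b_t, \tag{4a}\\
R_1+R_2&\le c_1+c_2, \tag{4b}\\
R_t&\le G_t, \tag{4c}\\
R_1+R_2&\le G_t+a_s, \tag{4d}\\
2R_t+R_s&\le G_t+a_t+c_s. \tag{4e}
\end{align}$$

Expanding the minima, and omitting $R_t\le d_t$ because it follows from (4a), gives the thirteen inequalities of the Jiang–Xin–Garg region [7, Corollary 1], as restated in [11] and [18].

*Theorem 2:* A non-negative triple belongs to $\mathcal R(p)$ if and only if it satisfies (3) for some $T_1,T_2\ge0$. Consequently, $\bigcup_{p\in\mathcal P^*}\mathcal R(p)$ is an achievable rate region for the ICC.

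*Proof:* Conditions (3b) and (4a) coincide, and (3d)–(3e) together say that $R_t+T_s\le G_t$.

Assume (4), and choose

$$T_t=\max\{\,0,\;\;R_t-a_t,\;\;R_1+R_2-c_t-a_s\,\}. \tag{5}$$

Then (3a) is immediate. By (4c)–(4e),

$$R_t+T_s=\max\{\,R_t,\;\;R_1+R_2-a_s,\;\;2R_t+R_s-c_s-a_t\,\}\le G_t .$$

For (3c), write

$$R_t-c_t+T_s=\max\{\,R_t-c_t,\;\;R_1+R_2-c_t-a_s,\;\;(R_t-a_t)+(R_1+R_2-c_1-c_2)\,\}.$$

The middle entry occurs in (5). The other two are at most $R_t-a_t$, by $a_t\le c_t$ and (4b). So the maximum is at most $T_t$, which is (3c).

Conversely, assume (3). Adding the two instances of (3c) gives (4b). The inequality $R_t+T_s\le G_t$ gives (4c). Adding to it (3a) for $s$ gives (4d). Adding to it instead (3a) for $t$ and (3c) for $s$ gives (4e).

The last assertion now follows from Theorem 1. ∎

*Remark 2:* Theorems 4 and 6 of the preprint [6] have $R_0\le e_t$ where (4c) has $R_0+R_t\le e_t$. As printed there, they are false. Take $Y_t=X_t$ with independent uniform binary inputs and constant auxiliary variables, so that every quantity in (2) equals 1. The triple $(1,1,0)$ satisfies all the printed inequalities, yet it asks receiver 1 to recover two bits per binary symbol. We prove the corrected statements.

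*Remark 3:* If $T_s\le R_s$ were required, (3a) and (3c) would force $R_t\le a_t+c_s$. These are the two inequalities that the usual proof must remove by changing $p$, and they can cut into $\mathcal R(p)$. For example, let $Y_1=(X_1,X_2)$ and $Y_2=X_2$, with $U_t=X_t$ independent uniform bits and $U_0$ constant. Then $a_1+c_2=0$, but $(0,1,0)$ satisfies (3) with $T_1=T_2=1$.

*Remark 4:* For $R_0=0$ we have $G_t=d_t$. Then (4) is the compact Han–Kobayashi region of [4], with $U_0$ as the time-sharing variable.

### C. Proof of Theorem 1

[**Codebook and Encoding**.] Let $K_t=\lceil2^{nT_t}\rceil$. Draw three layers of codewords, those in each layer being conditionally independent given the earlier layers:

$$\begin{aligned}
\mathbf U_0(i)&\sim p(\mathbf u_0), && i\in[M_0],\\
\mathbf U_t(i,k)&\sim p\big(\mathbf u_t\mid\mathbf U_0(i)\big), && k\in[K_t],\\
\mathbf X_t(i,j)&\sim p\big(\mathbf x_t\mid\mathbf U_0(i),\mathbf U_t(i,\,j\bmod K_t)\big), && j\in[M_t].
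\end{aligned}$$

Sender $t$ transmits $\mathbf X_t(W_0,W_t)$.

[**Decoding**.] By symmetry we treat only receiver 1, and write $Z,Y$ for $Z_1,Y_1$. For $(i,j,l)\in[M_0]\times[M_1]\times[K_2]$, let

$$\mathbf Z(i,j,l)=\big(\mathbf U_0(i),\ \mathbf U_1(i,\,j\bmod K_1),\ \mathbf U_2(i,l),\ \mathbf X_1(i,j)\big).$$

The receiver finds a triple that maximizes $p(\mathbf Y|\mathbf Z(i,j,l))$ and outputs $(i,j)$.

[**Error Analysis**.] Fix the messages $(w_0,w_1,w_2)$. Put $l^*=w_2\bmod K_2$ and $\mathbf Z=\mathbf Z(w_0,w_1,l^*)$. Over the random codebook and the channel, $(\mathbf Z,\mathbf Y)$ consists of $n$ independent copies of $(Z,Y)$.

Call $(i,j,l)$ a *rival* if $(i,j)\ne(w_0,w_1)$. We sort the rivals by the list $S$ of codewords that they share with $\mathbf Z$ by construction. Congruences in the table are modulo $K_1$.

| Rival | Shared list $S$ | Bound $N_S$ on their number | Condition |
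|---|---|---|---|
| $i=w_0,\ j\equiv w_1,\ l=l^*$ | $U_0U_1U_2$ | $(M_1-1)/K_1$ | (3a) |
| $i=w_0,\ j\not\equiv w_1,\ l=l^*$ | $U_0U_2$ | $M_1-1$ | (3b) |
| $i=w_0,\ j\equiv w_1,\ l\ne l^*$ | $U_0U_1$ | $(M_1-1)K_2/K_1$ | (3c) |
| $i=w_0,\ j\not\equiv w_1,\ l\ne l^*$ | $U_0$ | $(M_1-1)K_2$ | (3d) |
| $i\ne w_0$ | empty | $(M_0-1)M_1K_2$ | (3e) |

The first and third counts hold for every $K_1$, because the members of a residue class are spaced $K_1$ apart in an interval of length $M_1-1$. Since $2^{nT_t}\le K_t\le2\cdot2^{nT_t}$, the hypothesis on the $M_m$ and the condition in the last column give, in every row,

$$N_S=O\big(2^{n(I(Z;Y|S)-\epsilon)}\big). \tag{6}$$

Let $\mathbf Z'$ be the tuple of a rival, and let $\mathbf S$ be its shared part. Its other codewords were neither transmitted nor used to generate a transmitted codeword. Hence, by (1), the conditional law of $\mathbf Z'$ given $(\mathbf Z,\mathbf Y)$ is $p(\mathbf z'|\mathbf S)$. As $S$ is part of $Z$,

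$$\mathbb E\big[\,p(\mathbf Y|\mathbf Z')\;\big|\;\mathbf Z,\mathbf Y\big]=\sum_{\mathbf z'}p(\mathbf z'|\mathbf S)\,p(\mathbf Y|\mathbf z')=p(\mathbf Y|\mathbf S). \tag{7}$$

An error can occur only if the likelihoods of the rivals sum to at least $p(\mathbf Y|\mathbf Z)$, which is almost surely positive. Markov's inequality, applied conditionally on $(\mathbf Z,\mathbf Y)$, therefore gives

$$\Pr\{\text{error at receiver 1}\}\le\mathbb E\min\Big\{1,\ \sum_S N_S\,\frac{p(\mathbf Y|\mathbf S)}{p(\mathbf Y|\mathbf Z)}\Big\}. \tag{8}$$

By the weak law of large numbers,
$$\frac1n\log\frac{p(\mathbf Y|\mathbf Z)}{p(\mathbf Y|\mathbf S)}\to I(Z;Y|S)\quad\text{in probability}.$$
With (6), each of the five summands in (8) tends to zero in probability. The right side of (8) does not depend on the messages, and it tends to zero by bounded convergence.

Thus the average of $P_{e,1}^{(n)}+P_{e,2}^{(n)}$ over codebooks tends to zero. For each $n$, some codebook does at least as well as the average. ∎

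## IV. THE CAPACITY REGION OF A CLASS OF DETERMINISTIC ICCs

We now take the channels of [6, Sec. V]. Here $V_t$ is a function of $X_t$, the output $Y_t$ is a function of $(X_t,V_s)$, and $V_s$ is a function of $(X_t,Y_t)$.

Let $\mathcal P_d\subset\mathcal P^*$ consist of the laws induced by $p(u_0)p(x_1|u_0)p(x_2|u_0)$ and $U_t=V_t$. For these laws $Y_t$ is a function of $Z_t$, so each quantity $I(Z_t;Y_t|S)$ in (2) equals $H(Y_t|S)$.

*Theorem 3 ([6, Theorem 6], corrected as in Remark 2):* The capacity region of such a channel is the closure of $\bigcup_{p\in\mathcal P_d}\mathcal R(p)$.

*Proof:* 1) **Achievability**: This is contained in Theorem 2.

2) **Converse**: Take a sequence of codes achieving $(R_0,R_1,R_2)$, and put

$$r_m=\tfrac1n\log M_m,\qquad T_t=\tfrac1nH(\mathbf V_t|W_0).$$

Let $Q$ be uniform on $\{1,\dots,n\}$ and independent of the messages. Set $U_0=(W_0,Q)$, and let $X_t,V_t,Y_t$ be the symbols at time $Q$. The inputs are conditionally independent given $U_0$, so this defines a law $p_n\in\mathcal P_d$.

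Let $A_t=(W_0,W_t,\mathbf V_s)$. Since $(W_0,W_t,\mathbf Y_t)$ determines $\mathbf V_s$, Fano's inequality gives $H(A_t|\mathbf Y_t)\le n\delta_n$ for both $t$, with $\delta_n\to0$. For each of the five conditioning lists $S$ in (2), form $\mathbf S$ by replacing $U_0,U_1,U_2$ with $W_0,\mathbf V_1,\mathbf V_2$. The chain rule and the fact that conditioning does not increase entropy give

$$H(A_t|\mathbf S)\le H(\mathbf Y_t|\mathbf S)+n\delta_n\le nH(Y_t|S)+n\delta_n. \tag{9}$$

Given $W_0$, the sequence $\mathbf V_t$ is a function of $W_t$, and $W_t$ is independent of $\mathbf V_s$. The five values of $\frac1nH(A_t|\mathbf S)$ are therefore, in the order of (2),

$$r_t-T_t,\qquad r_t,\qquad r_t-T_t+T_s,\qquad r_t+T_s,\qquad r_0+r_t+T_s.$$

So (9) is precisely (3) for the rates $r_m$ and the law $p_n$, with $\delta_n$ added to each right side.

The proof of Theorem 2 obtains each inequality of (4) by adding at most three inequalities of (3). Hence $(r_0,r_1,r_2)$ satisfies (4) to within $3\delta_n$. When expanded, the inequalities (4) have non-negative integer coefficients and non-negative right sides. It follows that the triple with entries $(r_m-3\delta_n)^+$ belongs to $\mathcal R(p_n)$. This triple converges to $(R_0,R_1,R_2)$. ∎

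## V. CONCLUSIONS

The implicit region, the explicit region and the deterministic converse all follow from the five inequalities (3), once the cloud rates are no longer bounded by the message rates. The likelihood bound (8) shows that (3) suffices for reliable communication, and formula (5) supplies cloud rates for every point of the explicit region. For the deterministic class, any reliable code supplies its own cloud rates through the entropies of its interference sequences.

## REFERENCES

[1] A. B. Carleial, "Interference channels," *IEEE Trans. Inform. Theory*, vol. 24, no. 1, pp. 60–70, 1978.

[2] T. S. Han and K. Kobayashi, "A new achievable rate region for the interference channel," *IEEE Trans. Inform. Theory*, vol. 27, no. 1, pp. 49–60, 1981.

[3] H. F. Chong, M. Motani, and H. K. Garg, "A comparison of two achievable rate regions for the interference channel," in *ITA Workshop*, San Diego, 2006.

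[4] H. F. Chong, M. Motani, H. K. Garg, and H. El Gamal, "On the Han–Kobayashi region for the interference channel," *IEEE Trans. Inform. Theory*, vol. 54, no. 7, pp. 3188–3195, 2008.

[5] H. H. Tan, "Two-user interference channels with correlated information sources," *Information and Control*, vol. 44, pp. 77–104, 1980.

[6] J. Jiang, Y. Xin, and H. K. Garg, "Interference channels with common information," arXiv:cs/0610107, Oct. 2006.

[7] J. Jiang, Y. Xin, and H. K. Garg, "Interference channels with common information," *IEEE Trans. Inform. Theory*, vol. 54, no. 1, pp. 171–187, 2008.

[8] Y. Cao, B. Chen, and J. Zhang, "A new achievable rate region for interference channels with common information," in *Proc. IEEE WCNC*, 2007.

[9] A. El Gamal and M. H. M. Costa, "The capacity region of a class of deterministic interference channels," *IEEE Trans. Inform. Theory*, vol. 28, no. 2, pp. 343–346, 1982.

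[10] A. El Gamal and Y.-H. Kim, *Network Information Theory*. Cambridge University Press, 2011.

[11] J. Muramatsu, "On the achievability of interference channel coding," arXiv:2201.10756, 2022.

[12] B. Bandemer, A. El Gamal, and Y.-H. Kim, "Optimal achievable rates for interference networks with random codes," arXiv:1210.4596, 2012.

[13] C. E. Shannon, "Certain results in coding theory for noisy channels," *Information and Control*, vol. 1, pp. 6–25, 1957.

[14] Y. Polyanskiy, H. V. Poor, and S. Verdú, "Channel coding rate in the finite blocklength regime," *IEEE Trans. Inform. Theory*, vol. 56, no. 5, pp. 2307–2359, 2010.

[15] M. H. Yassaee, M. R. Aref, and A. Gohari, "A technique for deriving one-shot achievability results in network information theory," in *Proc. IEEE ISIT*, 2013.

[16] C. T. Li and V. Anantharam, "A unified framework for one-shot achievability via the Poisson matching lemma," arXiv:1812.03616, 2018.

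[17] G. Bresler and D. Tse, "The two-user Gaussian interference channel: a deterministic view," *European Trans. Telecommunications*, vol. 19, pp. 333–354, 2008.

[18] C. S. Vaze and M. K. Varanasi, "Independent signaling achieves the capacity region of the Gaussian interference channel with common information to within one bit," arXiv:1202.6658, 2012.
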